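\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Eh}{\widehat{E}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rad}{\operatorname{rad}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}

\begin{document}

\title{Normal forms and period maps of Courant algebroids}
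\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a compact leaf of a Courant algebroid $E$. Assume that $\pi_1(L)$ is finite and that the isotropy Lie algebra is compact, with centre spanned by the monodromy. The anchor need not have constant rank. We prove that the germ of $E$ along $L$ is classified by a period map, from the normal space of $L$ to the third cohomology of a compact principal bundle over $L$, and we determine which maps occur. In particular, $E$ is linearizable along $L$ exactly when its period map is constant. This is the counterpart for Courant algebroids of the theorems of Conn and of Crainic and M\u{a}rcu\c{t}. We also prove a smooth Levi theorem, show that all singularities with compact semisimple isotropy are built from the action of $\mathfrak{so}(4)$ on $\R^4$, and give a small model for their standard cohomology.
\end{abstract}

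\maketitle

\noindent{\it Keywords:} Courant algebroid, linearization, Levi decomposition, period map, standard cohomology.

\noindent{\it MSC(2020):} primary 53D17; secondary 53D18, 58H15, 58A50.

\tableofcontents

\section{Introduction}

This paper classifies Courant algebroids, regular or not, in a neighbourhood of a leaf of compact type.

Courant algebroids were defined by Liu, Weinstein and Xu~\cite{LWX} in order to describe doubles of Lie bialgebroids. Their structure is well understood when the anchor has constant rank. The exact and transitive cases are due to \v{S}evera~\cite{Se} and Bressler~\cite{Br}, and the regular case to Chen, Sti\'enon and Xu~\cite{CSX}. Infinitesimal deformations are governed by Roytenberg's standard cohomology~\cite{Ro}, which Ginot and Gr\"utzmann~\cite{GG} determined for transitive Courant algebroids. For regular ones, Cai, Chen and Xiang~\cite{CCX} constructed a minimal model of the standard complex. Its main ingredient is a class $[d_T]$ that measures, to first order, how the structure varies from leaf to leaf.

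Behind these computations lies a nonlinear question: what does a Courant algebroid look like near a leaf, and what are its moduli? In Poisson geometry the corresponding answers are Weinstein's splitting theorem~\cite{We}, Conn's linearization theorem~\cite{Co,CF11}, the Levi decomposition of Monnier and Zung~\cite{MZ}, and the normal form of Crainic and M\u{a}rcu\c{t}~\cite{CM} around a compact leaf. For Courant algebroids the splitting theorem was proved by Bischoff, Bursztyn, Lima and Meinrenken~\cite{BBLM}. It reduces the local study to points where the anchor vanishes, and these authors formulate the linearization problem at such a point.

The theorems for Lie algebroids do not apply to this problem. A Courant algebroid $E$ over $M$ has an associated Lie--Rinehart algebra $\Gamma(E)/\rho^*\Omega^1(M)$. At a singular leaf this is not the module of sections of a vector bundle, so there is no Lie algebroid to linearize or to integrate. Moreover, the literal analogue of Conn's theorem is false: take the bundle $\mathfrak{su}(2)\times\R\to\R$ with zero anchor and with $e^t$ times the Killing form as its pairing.

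We show that, under compactness assumptions, a variation of periods as in this example is the only invariant beyond the linear ones. Call a leaf $L$ \emph{of compact type} if it is compact with finite fundamental group, and if its isotropy Lie algebra is compact with centre spanned by the monodromy. The last condition is empty for semisimple isotropy. The Lie algebroid of such a leaf need not be integrable. It is, however, a quotient of the Atiyah algebroid of a compact, simply connected principal $G$-bundle $P\to L$ with $H^2(P)=0$. The group $G$ acts on the normal space $V$ of $L$. To every equivariant map
\[
\Pi\colon V\longrightarrow H^3(P)
\]
satisfying two pointwise algebraic conditions we attach an explicit Courant algebroid $E_\Pi$. Our main result, Theorem~\ref{thm:main}, says that $E$ is isomorphic near $L$ to some $E_\Pi$, and that the germ of the \emph{period map} $\Pi$ is unique up to an equivariant change of coordinates on $V$. In the regular case the class $[d_T]$ yields the derivative of $\Pi$ (Remark~\ref{rem:dT}). For arbitrary isotropy we obtain a normal form relative to any such bundle $P$ whose Atiyah algebroid maps to the Lie algebroid of the leaf (Theorem~\ref{thm:nf}).

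The analytic step is Theorem~\ref{thm:lift}. It extends a flat splitting of the anchor from a compact leaf to a neighbourhood, modulo $\rho^*\Omega^1$. We first solve a Yang--Mills type system on $P$ by the ordinary implicit function theorem. We then show that its solutions are flat in the required sense. The singular module $\rho^*\Omega^1$ can be handled because parallel bundle maps become constant in Coulomb gauge. No Nash--Moser iteration is needed.

We give three groups of applications. First, $E$ is linearizable along a leaf of compact type if and only if $\Pi$ is constant, and every deformation of $E$ near the leaf is a deformation of $\Pi$. Second, at a zero of the anchor every compact semisimple subalgebra of the isotropy lifts to a Lie subalgebra of $(\Gamma(E),\circ)$ (Theorem~\ref{thm:levi}). When the whole isotropy is compact semisimple we list all germs (Theorem~\ref{thm:point}). Third, we find a small model for the standard cohomology of these germs (Theorem~\ref{thm:coh}), and compute it in all degrees for the basic singularity.

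Several ingredients come from earlier work. The model $E_\Pi$ combines the action Courant algebroids of Li-Bland and Meinrenken~\cite{LM} with the description of transitive Courant algebroids by reduction~\cite{Se,BCG,BH}. Solving a gauge-fixed equation and then using the Bianchi identity is Kuranishi's method~\cite{Ku}, which \v{S}evera and \v{S}ira\v{n}~\cite{SS} applied to dg manifolds. The use of Coulomb gauges goes back to Uhlenbeck~\cite{Uh}. Formal Levi theorems for singular foliations were proved by Cerveau~\cite{Ce} at a point and by Laurent-Gengoux and Ryvkin~\cite{LR} along a leaf. Moduli given by Casimir functions appear in Poisson geometry in~\cite{Ma}. Finally, \cite{BBLM} mentions linearizability results for Courant algebroids due to Lima (reference [30] there). We have not seen that work, and it may overlap with our statements at a single point.

\medskip
\noindent\textbf{Outline of the paper.}
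Section~\ref{sec:prelim} fixes conventions and introduces leaves of compact type. Section~\ref{sec:lift} proves the lifting theorem. In Section~\ref{sec:model} we construct the local model and prove the classification. Section~\ref{sec:appl} contains the applications. Two auxiliary lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

Everything is of class $C^\infty$, and cohomology has real coefficients. Groups act on the right, so that the generating vector fields define a Lie algebra morphism $\xi\mapsto\xi_N$.

\subsection{Courant algebroids and their leaves}

A \textbf{Courant algebroid} over $M$ is a vector bundle $E$ with a nondegenerate symmetric pairing, an anchor $\rho\colon E\to TM$ and a bilinear bracket $\circ$ on $\Gamma(E)$, such that
\begin{gather*}
e_1\circ(e_2\circ e_3)=(e_1\circ e_2)\circ e_3+e_2\circ(e_1\circ e_3),\\
\rho(e_1)\ip{e_2}{e_3}=\ip{e_1\circ e_2}{e_3}+\ip{e_2}{e_1\circ e_3},\qquad
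e\circ e=\tfrac12\rho^*d\ip ee .
\end{gather*}
The bracket then satisfies the Leibniz rule in its second argument, $\rho$ preserves brackets, and
\begin{equation}\label{eq:forms}
\rho\rho^*=0,\qquad e\circ\rho^*\alpha=\rho^*L_{\rho e}\alpha,\qquad \rho^*\alpha\circ e=-\rho^*\iota_{\rho e}d\alpha .
\end{equation}
We write $\equiv$ for congruence modulo the submodule $\rho^*\Omega^1(M)$. Modulo this submodule, $\circ$ is a Lie bracket with the Leibniz rule in both arguments. A \textbf{Casimir} is a function, possibly vector valued, that is annihilated by the image of $\rho$.

The standard Courant algebroid is $\TT M=TM\oplus T^*M$, with
\[
\ip{X+\alpha}{Y+\beta}=\alpha(Y)+\beta(X),\qquad (X+\alpha)\circ(Y+\beta)=[X,Y]+L_X\beta-\iota_Yd\alpha .
\]
To \emph{twist} a Courant algebroid by a $3$-form $H$ means to add $\rho^*\iota_{\rho e_2}\iota_{\rho e_1}H$ to $e_1\circ e_2$. Up to sign, the Jacobiator of the twisted bracket is $\rho^*\iota_{\rho e_3}\iota_{\rho e_2}\iota_{\rho e_1}dH$. A closed $2$-form $b$ defines an automorphism $e\mapsto e+\rho^*\iota_{\rho e}b$.

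The image of $\rho$ is a singular foliation of $M$. For a leaf $L$, the quotient
\[
A_L=E|_L\big/\rho^*(T^*M|_L)
\]
is a transitive Lie algebroid, the \textbf{ample Lie algebroid} of $L$~\cite{CSX}. Its isotropy $\dd=\ker\rho/(\ker\rho)^\perp$ at a point is a quadratic Lie algebra. The formula $e\cdot Y=[\rho e,Y]$ defines the Bott representation of $A_L$ on the normal bundle $\nu$ of $L$. A leaf consisting of one point is a \textbf{critical point}.

\subsection{Pullback and reduction}\label{sec:red}

We recall two standard constructions~\cite{Se,BCG,LM}. The pullback of $E$ by a submersion $q\colon N\to M$ is the Courant algebroid
\[
q^!E=\{(e,X+\alpha)\in q^*E\oplus\TT N : q_*X=\rho e\}\big/\{(\rho^*\beta,-q^*\beta)\}.
\]
For a projection $M\times N'\to M$ it is the product $E\times\TT N'$.

Let a compact Lie group $G$ act on a Courant algebroid $\Eh\to N$ by automorphisms. A \textbf{generator} of the action is an equivariant linear map $\tau\colon\g\to\Gamma(\Eh)$ such that $\tau(\xi)\circ{}$ is the Lie derivative along $\xi$. In particular $\rho\tau(\xi)=\xi_N$ and $\tau(\xi)\circ\tau(\eta)=\tau([\xi,\eta])$.

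Suppose that $q\colon N\to M$ is a principal $G$-bundle and that the subbundle $K$ spanned by $\tau$ is isotropic. The invariant sections of $K^\perp$ are closed under the bracket, and those of $K$ form an ideal among them. So the \textbf{reduction} $E=(K^\perp/K)/G$ is a Courant algebroid over $M$.

The two constructions are mutually inverse. The pullback $q^!E$ has the isotropic generator $\tau(\xi)=(0,\xi_N)$, and its reduction is $E$. Conversely, if $E$ is the reduction of $\Eh$, then $q^!E\cong\Eh$ by the map $(e,X+\alpha)\mapsto\tilde e+\rho^*\alpha$, where $\tilde e\in K^\perp$ is the unique lift of $e$ with anchor $X$.

\subsection{Leaves of compact type}

\begin{defn}\label{def:levi}
A \textbf{Levi bundle} of a leaf $L$ is a principal $G$-bundle $\pi\colon P\to L$, where $P$ is compact and simply connected with $H^2(P)=0$, together with a Lie algebroid morphism $\kappa\colon TP/G\to A_L$ over the identity of $L$. It is \textbf{full} if $\kappa$ is surjective.
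\end{defn}

The group $G$ is compact, but it need not be connected. Through $\kappa$, the Bott representation becomes a flat connection on $\pi^*\nu$. Its parallel sections form the \textbf{normal representation} $V$ of $G$, and $\nu=(P\times V)/G$.

Suppose that the isotropy is a compact Lie algebra, so that $\dd=\mathfrak z\oplus\mathfrak s$ with $\mathfrak z$ the centre and $\mathfrak s$ compact semisimple. Dividing $A_L$ by the bundle of ideals $\mathfrak s$ gives an abelian extension of $TL$. Integration of its curvature over spheres defines the \emph{monodromy} $\pi_2(L)\to\mathfrak z$.

\begin{defn}
A leaf $L$ is \textbf{of compact type} if $L$ is compact, $\pi_1(L)$ is finite, $\dd$ is a compact Lie algebra, and the image of the monodromy spans $\mathfrak z$ over $\R$.
\end{defn}

For a critical point this is Conn's condition that $\dd$ be compact semisimple. The following lemma is proved in Appendix~\ref{app:A}.

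\begin{lem}\label{lem:exist}
Every leaf of compact type has a full Levi bundle.
\end{lem}

From now on $P$ carries a $G$-invariant Riemannian metric of volume one. We write $\overline f$ for the mean of a function $f$ on $P$, and $\hh=d^*\Delta^{-1}$ for the Hodge homotopy. Thus $1-d\hh-\hh d$ is the harmonic projection, which vanishes in degrees $1$ and $2$. The letter $D$ denotes an invariant ball about $0$ in $V$, which we shrink when necessary.

\section{A lifting theorem}\label{sec:lift}

\subsection{Flat lifts}

\begin{defn}
Let $\Eh$ be a Courant algebroid over a product $P\times T$. A \textbf{flat lift} is a bundle map $s\colon TP\times T\to\Eh$ with isotropic image such that, for all $X,Y\in\X(P)$,
\[
\rho(sX)=X,\qquad sX\circ sY\equiv s[X,Y].
\]
\end{defn}

\begin{thm}[The Lifting Theorem]\label{thm:lift}
Let $P$ and $G$ be as in Definition~\ref{def:levi}, let $V$ be a representation of $G$, and let $\Eh$ be a $G$-equivariant Courant algebroid over $P\times D$ having $P\times\{0\}$ as a leaf. Let $s_0$ be an invariant, bracket-preserving splitting of the anchor of its ample Lie algebroid. Assume that the Bott connection along $s_0$ is the trivial connection on $P\times V$.

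Then, after an equivariant change of coordinates $(p,v)\mapsto(p,f_v(p))$ that is the identity to first order along $P\times\{0\}$, there is an invariant flat lift inducing $s_0$.
\end{thm}

The proof takes up the rest of this section.

\subsection{The structure equations}\label{sec:structure}

Near the leaf, the component $\rho_P\colon\Eh\to TP$ of the anchor is surjective. Choose an invariant splitting $s$ of $\rho_P$ that induces $s_0$. Subtracting $\frac12\rho^*\ip{sX}{s\,\cdot}$ from $sX$ makes it isotropic. Identifying $T^*P$ with $\rho^*T^*P$, we obtain
\begin{equation}\label{eq:dec}
\Eh=s(TP)\oplus T^*P\oplus W,
\end{equation}
where $W$ is the orthogonal complement of the first two summands.

Along the leaf, $W$ is the isotropy bundle, on which $s_0$ defines a flat metric connection. Trivialize it by parallel sections, and extend the trivialization along the rays of $D$ using an invariant metric connection. Then $W=P\times D\times\dd$ equivariantly, and the pairing on $W$ is constant.

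The anchor of $W$ is a map $r\colon P\times D\to\operatorname{Hom}(\dd,V)$. Let $j=r^*$, with values in $\operatorname{Hom}(V^*,\dd)$. A section of $W$ is $\equiv0$ if and only if it equals $j\beta$ for a smooth map $\beta\colon P\times D\to V^*$.

For $X,Y\in\X(P)$ and constant $\xi,\eta\in\dd$, write $\rho(sX)=X+\Gamma(X)$, and take $W$-components to define $m$, $c$ and $\Omega$:
\[
sX\circ\xi\equiv m(X)\xi,\qquad \xi\circ\eta\equiv c(\xi,\eta),\qquad sX\circ sY\equiv s[X,Y]+\Omega(X,Y).
\]
These are tensors on $P$ depending on $v\in D$. The endomorphisms $m(X)$ and $c(\xi,\cdot)$ are skew-adjoint, and $c$ is skew-symmetric. By our hypotheses and choices,
\begin{equation}\label{eq:vanish}
\Gamma=0,\quad\partial_v\Gamma=0,\quad r=0,\quad m=0,\quad\Omega=0\qquad\text{at }v=0 .
\end{equation}

Given $f\colon P\to D$ and $a\in\Omega^1(P;\dd)$, define forms on $P$ by
\begin{align*}
\Phi&=df-\Gamma-ra,& F&=da+\Omega+m\wedge a+c(a,a),\\
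\omega&=m+c(a,\cdot),& \omega'&=-\partial_v\Gamma-(\partial_vr)a .
\end{align*}
Here all coefficients are evaluated on the graph of $f$, and $c(a,a)(X,Y)=c(aX,aY)$. The forms $\omega$ and $\omega'$ take values in $\mathfrak{so}(\dd)$ and $\operatorname{End}V$.

\begin{lem}\label{lem:bianchi}
With $r$ evaluated on the graph of $f$, one has
\begin{align}
dr+\omega'r-r\omega&=\partial_\Phi r,\label{eq:B1}\\
d\Phi+\omega'\wedge\Phi&=-rF,\label{eq:B2}
\end{align}
where $(\partial_\Phi r)(X)$ is the derivative of $r$ in the direction $\Phi(X)\in V$.
\end{lem}

\begin{proof}
Regard $a$ as independent of $v$, and put $s_a=s+a$ and $\Gamma_a=\Gamma+ra$. Let $m_a$ and $\Omega_a$ be the expressions defining $\omega$ and $F$, before restriction to the graph. The Leibniz rule gives
\[
s_aX\circ\xi\equiv m_a(X)\xi,\qquad s_aX\circ s_aY\equiv s_a[X,Y]+\Omega_a(X,Y).
\]
Applying the anchor, we get
\begin{align*}
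\partial_Xr\,\xi+\partial_{\Gamma_aX}r\,\xi-\partial_{r\xi}\Gamma_aX&=r\,m_a(X)\xi,\\
d_P\Gamma_a(X,Y)+\partial_{\Gamma_aX}\Gamma_aY-\partial_{\Gamma_aY}\Gamma_aX&=r\,\Omega_a(X,Y).
\end{align*}
Restrict to the graph and use the chain rule with $df=\Gamma_a+\Phi$.
\end{proof}

\subsection{The gauge-fixed system}

For a matrix-valued $1$-form $\omega$ and an invertible matrix function $u$, put $\omega^u=u\omega u^{-1}-du\,u^{-1}$. Call $u$ a \emph{Coulomb gauge} for $\omega$ if $d^*\omega^u=0$. We consider the following system for $f$, $a$ and $u\colon P\to GL(\dd)$, with parameter $v\in V$:
\begin{equation}\label{eq:system}
d^*\Phi=0,\qquad d^*(uF)+dd^*a=0,\qquad d^*\omega^u=0,\qquad \overline f=v,\qquad\overline u=1 .
\end{equation}

\begin{lem}\label{lem:solve}
For small $v$, the system~\eqref{eq:system} has a unique solution $(f_v,a_v,u_v)$ that is close to $(0,0,1)$ in $C^{2,1/2}$. It is smooth on $P\times D$ and $G$-equivariant. At $v=0$ it equals $(0,0,1)$, and $\partial_vf_v=\mathrm{id}$ there. Moreover $d^*(uF)=0$.
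\end{lem}

\begin{proof}
The equations define a smooth map from $C^{2,1/2}$ to $C^{0,1/2}$, whose first and third components have mean zero. By~\eqref{eq:vanish}, $(0,0,1)$ is a solution for $v=0$. The linearization of the three differential equations there is
\[
(\dot f,\dot a,\dot u)\longmapsto\big(\Delta\dot f,\ \ \Delta\dot a+d^*\partial_{\dot f}\Omega,\ \ -\Delta\dot u+d^*(\partial_{\dot f}m+c(\dot a,\cdot))\big).
\]
This operator is triangular. Together with the two mean values it is invertible, because $P$ is connected and $H^1(P)=0$. The implicit function theorem gives existence, uniqueness and the value of $\partial_vf_v$. Uniqueness gives equivariance.

Second derivatives enter the system only through $\Delta f$, $u\,d^*da+dd^*a$ and $(\Delta u)u^{-1}$, so it is elliptic. By Schauder theory each solution is smooth, and the linearization at it is invertible from $C^{k+2,1/2}$ to $C^{k,1/2}$ for every $k$. Applying the implicit function theorem in these spaces, at each $v$, shows that the solution is jointly smooth. Finally, $d^*(uF)$ and $dd^*a$ are $L^2$-orthogonal, so both vanish.
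\end{proof}

The same argument, applied to the third equation alone, shows that every smooth family of matrix-valued $1$-forms vanishing at $v=0$ has a smooth family of Coulomb gauges, for small $v$, equal to $1$ at $v=0$. The next lemma explains their use. We write $\|\cdot\|$ for the $L^2$ norm on $P$, and $C$ for constants independent of $v$.

\begin{lem}\label{lem:coulomb}
Let $\omega_1$ and $\omega_2$ be coclosed matrix-valued $1$-forms of sufficiently small supremum norm. Then every matrix function $S$ of the appropriate size satisfies
\[
\|S-\overline S\|\leqslant C\,\|dS+\omega_2S-S\omega_1\| .
\]
\end{lem}

\begin{proof}
Put $S_0=S-\overline S$ and $\nabla S=dS+\omega_2S-S\omega_1$. The form $\omega_2\overline S-\overline S\omega_1$ is coclosed, hence orthogonal to $dS$. Therefore
\[
\|dS\|\leqslant\|\nabla S\|+\|\omega_2S_0-S_0\omega_1\| .
\]
The Poincar\'e inequality $\|S_0\|\leqslant C\|dS\|$ allows us to absorb the last term.
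\end{proof}

\begin{lem}\label{lem:Phi}
For small $v$, the solution of Lemma~\ref{lem:solve} satisfies $\Phi=0$.
\end{lem}

\begin{proof}
The forms $\omega$, $\omega'$ and $F$ vanish at $v=0$, so they are $O(|v|)$ with all derivatives along $P$. Let $u'$ be a Coulomb gauge for $\omega'$. Put
\[
\tilde r=u'ru^{-1},\quad\tilde\Phi=u'\Phi,\quad\tilde F=uF,\quad\tilde\omega=\omega^u,\quad\tilde\omega'=(\omega')^{u'},
\]
and let $r_0$ be the mean of $\tilde r$. By~\eqref{eq:B1} and Lemma~\ref{lem:coulomb}, $\|\tilde r-r_0\|\leqslant C\|\Phi\|$. By~\eqref{eq:B2},
\[
d\tilde\Phi+r_0\tilde F=-\tilde\omega'\wedge\tilde\Phi-(\tilde r-r_0)\tilde F .
\]
The right-hand side has norm at most $C|v|\,\|\Phi\|$. The form $r_0\tilde F$ is coclosed, hence orthogonal to $d\tilde\Phi$. Thus $\|d\tilde\Phi\|\leqslant C|v|\,\|\Phi\|$. Since $du'=O(|v|)$, the same bound holds for $d\Phi$.

On the other hand, $d^*\Phi=0$ and $H^1(P)=0$ give $\|\Phi\|\leqslant C\|d\Phi\|$. So $\Phi=0$ for small $v$.
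\end{proof}

We can now finish the proof of the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Use $(p,v)\mapsto(p,f_v(p))$ as new coordinates, and put $s'=s+a_v$ at the point $(p,f_v(p))$. This splitting is invariant and induces $s_0$. By Lemma~\ref{lem:Phi}, $\rho(s'X)=X$ in the new coordinates. The Leibniz rule gives, for $w\in\Gamma(W)$,
\[
s'X\circ s'Y\equiv s'[X,Y]+F(X,Y),\qquad
s'X\circ w\equiv\partial_Xw+\omega(X)w-\partial_{\rho w}(aX).
\]
We must show that $F=jB$ for a $V^*$-valued $2$-form $B$ that is smooth on $P\times D$.

By~\eqref{eq:B2} we have $rF=0$. The Jacobi identity for $s'X,s'Y,s'Z$ therefore reads $(dF+\omega\wedge F)(X,Y,Z)\equiv0$. Using a partition of unity on $P$, we find a smooth $V^*$-valued $3$-form $J$ with
\[
dF+\omega\wedge F=jJ .
\]

Since $\omega$ is skew-adjoint, the transpose of~\eqref{eq:B1} is $dj+\omega j-j\omega''=0$, where $\omega''=-(\omega')^*$. Let $u''$ be a Coulomb gauge for $\omega''$, and put $\tilde\omega''=(\omega'')^{u''}$ and $\tilde J=u''J$. By Lemma~\ref{lem:coulomb}, the map $\tilde\jmath=uj(u'')^{-1}$ is \emph{constant along $P$}. Hence it commutes with $\hh$, and $\tilde\omega\tilde\jmath=\tilde\jmath\,\tilde\omega''$.

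As $\tilde F$ is coclosed and $H^2(P)=0$, we have $\tilde F=\hh\,d\tilde F$. That is,
\[
\tilde F+\hh(\tilde\omega\wedge\tilde F)=\tilde\jmath\,\hh\tilde J .
\]
Let $\tilde B$ be the solution of $\tilde B+\hh(\tilde\omega''\wedge\tilde B)=\hh\tilde J$. For small $v$ the operator on the left is invertible on $L^2$. Since $\hh$ gains a derivative, it is then invertible on every Sobolev space, so $\tilde B$ is smooth on $P\times D$.

The form $\tilde F-\tilde\jmath\tilde B$ lies in the kernel of the invertible operator $1+\hh(\tilde\omega\wedge\cdot)$. Hence $F=j(u'')^{-1}\tilde B$, as required. Finally, we make $s'$ isotropic as in Section~\ref{sec:structure}. This changes neither its anchor nor its class modulo $\rho^*\Omega^1$.
\end{proof}

\begin{Rem}\label{rem:param}
The proof applies to a smooth family $\Eh_t$, $t\in[0,1]$, if the initial splitting and trivialization are chosen smoothly in $t$. All the objects constructed are then smooth in $t$. Suppose that $\Gamma=0$ and $\Omega=0$ for some $t$. Then $f=v$, $a=0$ solves the first two equations of~\eqref{eq:system} for every $u$. By uniqueness, neither the coordinates nor the splitting are changed for that $t$.
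\end{Rem}

\section{The local model and the period map}\label{sec:model}

\subsection{The local model}

Fix $\pi\colon P\to L$ as in Definition~\ref{def:levi}. For $\gamma\in H^3(P)$, let $H_\gamma$ be the harmonic representative. It is $\g$-invariant, so $\iota_{\xi_P}H_\gamma$ is closed. Put
\[
\vartheta_\gamma(\xi)=\hh\,\iota_{\xi_P}H_\gamma,\qquad
g_\gamma(\xi,\eta)=-\iota_{\eta_P}\vartheta_\gamma(\xi)-\iota_{\xi_P}\vartheta_\gamma(\eta).
\]
Then $d\vartheta_\gamma(\xi)=\iota_{\xi_P}H_\gamma$. The form $d\iota_{\eta_P}\vartheta_\gamma(\xi)=\vartheta_\gamma([\eta,\xi])-\iota_{\eta_P}\iota_{\xi_P}H_\gamma$ is skew in $\xi$ and $\eta$, so $g_\gamma$ is constant on $P$. We obtain the $G$-equivariant \emph{transgression} $\gamma\mapsto g_\gamma$ from $H^3(P)$ to $(S^2\g^*)^\g$.

\begin{defn}
Let $V$ be a representation of $G$. A germ at $0$ of a smooth equivariant map $\Pi\colon V\to H^3(P)$ is an \textbf{admissible period map} if the forms $g_v=g_{\Pi(v)}$ satisfy the following conditions:
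\begin{enumerate}
\item the rank of $g_v$ is constant;
\item the stabilizer $\g_v$ of $v$ contains its orthogonal space with respect to $g_v$.
\end{enumerate}
\end{defn}

The model is built in three steps.

\emph{The transversal.} Let $E_V\to D$ be the vector bundle with fibres $\g/\rad g_v$ and pairing $g_v$. By (2) the anchor $\xi\mapsto\xi_V(v)$ is well defined. Define a bracket by
\[
\ip{e_1\circ e_2}{e_3}=\ip{[e_1,e_2]_\g+\partial_{\rho e_1}e_2-\partial_{\rho e_2}e_1}{e_3}+\ip{\partial_{\rho e_3}e_1}{e_2}.
\]
The identity component of $G$ acts trivially on $H^3(P)$, so $\Pi$ is constant along its orbits. Over each orbit, $E_V$ is the action Courant algebroid of a quadratic Lie algebra acting with coisotropic stabilizers~\cite{LM}. The axioms involve only derivatives along orbits. Hence $E_V$ is a Courant algebroid, and $\Pi$ is a Casimir. The constant sections give a generator $\sigma$ of the $G$-action, with
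\begin{equation}\label{eq:level}
\ip{\sigma(\xi)}{\sigma(\eta)}=g_\Pi(\xi,\eta).
\end{equation}

\emph{The twisted product.} Let $E_T$ be any Courant algebroid over a manifold $T$, and let $\Pi\colon T\to H^3(P)$ be a Casimir. Regard $H_\Pi$ as a $3$-form on $P\times T$. Its differential vanishes on the image of the anchor of $\TT P\times E_T$. Twisting by $H_\Pi$ therefore gives a Courant algebroid, which we denote by $\TT P\times_\Pi E_T$.

\emph{The reduction.} Suppose in addition that $G$ acts on $E_T$ with a generator $\sigma$ satisfying~\eqref{eq:level}, and that $\Pi$ is equivariant. Put
\begin{equation}\label{eq:tau}
\tau(\xi)=\xi_P+\vartheta_\Pi(\xi)+\sigma(\xi).
\end{equation}
This is a generator of the diagonal action on $\TT P\times_\Pi E_T$, by~\eqref{eq:forms}, the identity $d_P\vartheta_\Pi(\xi)=\iota_{\xi_P}H_\Pi$ and the Casimir property. It is isotropic by~\eqref{eq:level}.

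\begin{defn}
The \textbf{local model} $E_\Pi$ of an admissible period map is the reduction of $\TT P\times_\Pi E_V$ by the generator~\eqref{eq:tau}. It is a Courant algebroid over $(P\times D)/G$.
\end{defn}

The zero section $L$ is a leaf of $E_\Pi$. For any Courant algebroid over $(P\times D)/G$ with leaf $L$, the pullback to $P\times D$ has the leaf $P\times\{0\}$, with ample Lie algebroid
\[
\pi^!A_L=\{(X,e)\in TP\times A_L:\pi_*X=\rho e\}.
\]
Morphisms $\kappa\colon TP/G\to A_L$ correspond to invariant bracket-preserving splittings $s_0(X)=(X,\kappa X)$. The class of $\tau(\xi)$ is $(\xi_P,0)$, so that
\begin{equation}\label{eq:sigma0}
[\tau(\xi)]-s_0(\xi_P)=(0,-\kappa\,\xi_P).
\end{equation}
In the model, the inclusion of $TP$ is a flat lift, which we call \emph{tautological}. It defines a morphism $\kappa_\Pi$. By~\eqref{eq:tau}, the left-hand side of~\eqref{eq:sigma0} is $\sigma(\xi)(0)$. Hence $(P,\kappa_\Pi)$ is a full Levi bundle, and its normal representation is $V$.

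An \emph{isomorphism} $(E,\kappa)\cong(E',\kappa')$ will mean an isomorphism of Courant algebroids over neighbourhoods of $L$, whose base map is the identity on $L$, and which carries $\kappa$ to $\kappa'$. Here is our main result.

\begin{thm}[The Classification Theorem]\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $L$ be a leaf of a Courant algebroid $E$, and let $(P,\kappa)$ be a full Levi bundle with normal representation $V$. Then $(E,\kappa)\cong(E_\Pi,\kappa_\Pi)$ for some admissible period map $\Pi$ on $V$. In particular, this applies to every leaf of compact type.
\item Let $\Pi_0$ and $\Pi_1$ be admissible period maps on representations $V_0$ and $V_1$. Then $(E_{\Pi_0},\kappa_{\Pi_0})\cong(E_{\Pi_1},\kappa_{\Pi_1})$ if and only if $\Pi_0=\Pi_1\circ\psi$ for a germ of an equivariant diffeomorphism $\psi\colon(V_0,0)\to(V_1,0)$.
\end{enumerate}
\end{thm}

\subsection{The periods of a flat lift}

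Let $s$ be a flat lift for a Courant algebroid $\Eh$ over $P\times T$. Since $s$ is isotropic, $H(X,Y,Z)=\ip{sX\circ sY}{sZ}$ defines a family of $3$-forms $H_y$ on $P$, indexed by $y\in T$.

\begin{prop}\label{prop:periods}
\leavevmode
\begin{enumerate}
\item The image of the anchor at $(p,y)$ is $T_pP\oplus\mathcal F_y$, with $\mathcal F_y\subset T_yT$ independent of $p$.
\item Each $H_y$ is closed, and $\Pi(y)=[H_y]\in H^3(P)$ is annihilated by $\mathcal F$.
\item There is a Courant algebroid $E_T$ over $T$ and an isomorphism $\Eh\cong\TT P\times_\Pi E_T$ under which $s$ is congruent to the inclusion of $TP$.
\end{enumerate}
If $G$ acts on $\Eh$, diagonally on the base, and $s$ is invariant, then all these data can be taken equivariant.
\end{prop}

\begin{proof}
(1) Use the decomposition~\eqref{eq:dec}. The $W$-component $\nabla_Xw$ of $sX\circ w$ defines a connection on $W$ along $P$, and $\rho(\nabla_Xw)=[X,\rho w]$. So for each $y$ the map $\rho\colon W|_{P\times\{y\}}\to T_yT$ is parallel, and its image is independent of $p$.

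(2) By flatness and a partition of unity, there is a form $\beta$ of bidegree $(2,1)$ on $P\times T$ such that $\mathbf H=H+\beta$ satisfies
\begin{equation}\label{eq:bigH}
sX\circ sY=s[X,Y]+\rho^*\iota_Y\iota_X\mathbf H .
\end{equation}
In the equivariant case we average $\beta$. By~\eqref{eq:forms}, the map $X+\alpha\mapsto sX+\rho^*\alpha$, defined on $\X(P)\oplus\Omega^1(P\times T)$, carries the $\mathbf H$-twisted standard bracket to the bracket of $\Eh$. Comparing Jacobiators gives $\rho^*\iota_Z\iota_Y\iota_Xd\mathbf H=0$.

Thus $d_PH=0$, and the component $(d\mathbf H)^{3,1}=d_TH+d_P\beta$ is annihilated by contraction with $\mathcal F$. In particular, the derivatives of $H$ along $\mathcal F$ are exact on $P$.

(3) Replacing $sX$ by $sX+\rho^*\iota_Xb$, for a $2$-form $b$ on $P\times T$, replaces $\mathbf H$ by $\mathbf H+db$ in~\eqref{eq:bigH}. Let $\hh$ act on forms on $P\times T$ through the first factor, so that it anticommutes with $d_T$, and take $b=-\hh\mathbf H$. Since $H^2(P)=0$,
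\[
\mathbf H+db=H_\Pi+\hh\,d\mathbf H .
\]
The last term has components of bidegrees $(2,1)$ and $(1,2)$. The first is annihilated by $\mathcal F$, and the second by $\iota_Y\iota_X$, so neither contributes to~\eqref{eq:bigH}. The new lift therefore satisfies
\[
sX\circ sY=s[X,Y]+\rho^*\iota_Y\iota_XH_\Pi .
\]

Let $W$ now be the complement defined by the new lift. The operator $\nabla_X=sX\circ{}$ preserves the sections of $s(TP)\oplus T^*P$, hence those of $W$. By the Jacobi identity and~\eqref{eq:forms}, its curvature is
\[
w\longmapsto(\rho^*\iota_Y\iota_XH_\Pi)\circ w=-\rho^*\iota_{\rho w}d\,\iota_Y\iota_XH_\Pi .
\]
This vanishes by (2). As $P$ is simply connected, the parallel sections of $W$ are the sections of a vector bundle $E_T\to T$, and $W$ is the pullback of $E_T$.

The pairings and anchors of parallel sections do not depend on $p$. If $w$ and $w'$ are parallel, then $w\circ w'$ has anchor tangent to $T$, and $\ip{w\circ w'}{sX}=\ip{w'}{\nabla_Xw}=0$. So $w\circ w'$ is a section of $W$, and it is parallel by the Jacobi identity. Thus $E_T$ is a Courant algebroid.

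The sections $sX$, $\alpha\in\Omega^1(P)$ and $w\in\Gamma(E_T)$ span $\Eh$. Their pairings, anchors and brackets are those of $\TT P\times_\Pi E_T$, which proves (3).
\end{proof}

\subsection{The normal form}

The next theorem puts no condition on the isotropy Lie algebra.

\begin{thm}\label{thm:nf}
Let $(P,\kappa)$ be a Levi bundle, not necessarily full, of a leaf $L$ of $E$. Then there are
\begin{itemize}
\item a $G$-equivariant Courant algebroid $E_D$ over a ball $D$ in the normal representation,
\item an equivariant Casimir $\Pi\colon D\to H^3(P)$, and
\item a generator $\sigma\colon\g\to\Gamma(E_D)$ satisfying~\eqref{eq:level},
\end{itemize}
such that, near $L$, $E$ is isomorphic to the reduction of $\TT P\times_\Pi E_D$ by~\eqref{eq:tau}. Under this isomorphism, $\kappa$ is induced by the inclusion of $TP$.
\end{thm}

\begin{proof}
Choose a tubular neighbourhood of $L$, and let $q\colon P\times D\to(P\times D)/G\subset M$ be the quotient map. Apply Theorem~\ref{thm:lift} to $\Eh=q^!E$ and to the splitting $s_0$ defined by $\kappa$. Proposition~\ref{prop:periods} then gives an equivariant isomorphism $\Eh\cong\TT P\times_\Pi E_D$. It remains to normalize the isotropic generator $\tau$ of $\Eh$.

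Write $\tau(\xi)=\xi_P+\vartheta(\xi)+\sigma(\xi)$, where $\vartheta(\xi)$ is a form of bidegree $(1,0)$ and $\sigma(\xi)$ is a section of $E_D$ that may depend on $p$. For $X\in\X(P)$ we have $\tau(\xi)\circ X=[\xi_P,X]$. By~\eqref{eq:forms}, the components of this equation in $T^*P$ and in $E_D$ are
\begin{equation}\label{eq:components}
d_P\vartheta(\xi)=\iota_{\xi_P}H_\Pi,\qquad
\partial_X\sigma(\xi)=\rho^*d_D\big(\iota_X\vartheta(\xi)\big).
\end{equation}
The first equation gives $\vartheta=\vartheta_\Pi+d_P\varphi$, where $\varphi=\hh\vartheta\colon P\times D\to\g^*$ is equivariant.

Let $\theta$ be a principal connection on $P$. The exact $2$-form $b=d\ip\varphi\theta$ is invariant, and its contraction with $\xi_P+\xi_V$ is $-d\varphi(\xi)$. The automorphism of $\Eh$ defined by $b$ is equivariant and acts trivially on the ample Lie algebroid. It carries $\tau(\xi)$ to $\tau(\xi)-\rho^*d\varphi(\xi)$. So we may assume that $\vartheta=\vartheta_\Pi$.

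Since $\Pi$ is a Casimir, the second equation in~\eqref{eq:components} now says that $\sigma$ is independent of $p$. For the same reason $(\xi_P+\vartheta_\Pi(\xi))\circ w=0$ for $w\in\Gamma(E_D)$, so $\sigma$ generates the action on $E_D$. The isotropy of $\tau$ is~\eqref{eq:level}. Finally, $E$ is the reduction of $\Eh$ by Section~\ref{sec:red}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Apply Theorem~\ref{thm:nf}. Since $\kappa$ is surjective, \eqref{eq:sigma0} shows that the sections $\sigma(\xi)$ span the fibre of $E_D$ at $0$, hence at all nearby points $v$. By~\eqref{eq:level}, they identify this fibre with $\g/\rad g_v$. So the rank of $g_v$ is constant. The kernel of the anchor of $E_D$ is coisotropic, which is the second admissibility condition.

The sections $\sigma(\xi)$ have the same pairings, anchors and brackets in $E_D$ as in $E_V$. Hence $E_D=E_V$ equivariantly, and $(E,\kappa)\cong(E_\Pi,\kappa_\Pi)$. The last assertion follows from Lemma~\ref{lem:exist}.

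(2) The construction of the model is natural under equivariant diffeomorphisms, so the condition is sufficient.

Conversely, let an isomorphism be given, with base map $\phi_0$. Its normal derivative along $L$ intertwines the Bott connections, so it comes from an isomorphism of representations $V_0\to V_1$. We may assume that $V_0=V_1=V$ and that this isomorphism is the identity. Then $\phi_0$ and $\phi_1=\mathrm{id}$ are two tubular neighbourhoods of $L$ in the base of $E_{\Pi_1}$. Join them by a smooth family $\phi_t$ of tubular neighbourhoods that is constant near the ends of $I=[0,1]$.

Let $\Eh$ be the pullback of $E_{\Pi_1}$ by the submersion $(p,v,t)\mapsto\phi_t[p,v]$. It is an equivariant Courant algebroid over $P\times D\times I$, with leaf $P\times\{0\}\times I$. The subquotient $(\rho^*dt)^\perp/\R\rho^*dt$ is the family of pullbacks $\Eh_t$ to the slices $P\times D\times\{t\}$.

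For $t$ near $i\in\{0,1\}$, $\Eh_t$ is the twisted product defining $E_{\Pi_i}$. Its tautological lift induces the splitting given by $\kappa_{\Pi_1}$, because our isomorphism carries $\kappa_{\Pi_0}$ to $\kappa_{\Pi_1}$. Choose the initial splittings of Section~\ref{sec:structure} smoothly in $t$ and tautological near both ends. By Remark~\ref{rem:param} we obtain a smooth family of coordinate changes and invariant flat lifts, which leaves everything unchanged near the ends.

Lifting this family invariantly to $(\rho^*dt)^\perp$ gives a flat lift for $\Eh$ over $P\times T$, where $T=D\times I$. Its period map $\Pi(v,t)$ equals $\Pi_0$ at $t=0$ and $\Pi_1$ at $t=1$. By Proposition~\ref{prop:periods}, it is annihilated by $\mathcal F$.

Along $\{0\}\times I$ we have $\mathcal F=\R\,\partial_t$. So, near the leaf, there is an invariant section $w$ of $W$ with $dt(\rho w)=1$. The mean of $\rho w$ over $P$ is a $G$-invariant vector field on $D\times I$. It takes values in $\mathcal F$ and projects to $\partial_t$. Its flow from $t=0$ to $t=1$ is the required germ $\psi$.
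\end{proof}

\begin{Rem}\label{rem:dT}
The anchor of $E_\Pi$ has rank $\dim L+\dim\g/\g_v$ at $[p,v]$. So $E_\Pi$ is regular exactly when $\g$ acts trivially on $V$. In that case $T^*P\oplus E_V\oplus TP$ is a dissection of $q^!E_\Pi$ in the sense of~\cite{CSX}. The formula for $d_T$ in~\cite[Section~4.1]{CCX}, applied to this dissection, gives $d_T(Z)|_{\wedge^3TP}=-\partial_ZH_\Pi$ for $Z\in\X(V)$. Thus the period map is a primitive of the transgression cocycle, and it continues to make sense at singular leaves.
\end{Rem}

\section{Applications}\label{sec:appl}

\subsection{Linearization and deformations}

Let $L$ be a leaf of compact type, and fix a full Levi bundle. Rescaling the normal directions replaces $\Pi(v)$ by $\Pi(\varepsilon v)$. Stabilizers are invariant under rescaling and the rank of $g_v$ is constant, so the constant map $\Pi(0)$ is admissible by continuity. We call the limit $E_{\Pi(0)}$ the \textbf{linear model} of $E$. It is determined by $E|_L$ and the normal representation. At a critical point it is the action Courant algebroid $\dd\times V$.

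We say that $E$ is \emph{linearizable} along $L$ if it is isomorphic to its linear model near $L$ by an isomorphism inducing the identity of $A_L$. Theorem~\ref{thm:main} gives at once:

\begin{cor}
A Courant algebroid is linearizable along a leaf of compact type if and only if the germ of its period map is constant.
\end{cor}

\begin{cor}
Let $E_t$ be a smooth family of Courant algebroid structures over $M$, and let $L$ be a leaf of compact type of $E_0$. Then there is a smooth family $\Pi_t$ of admissible period maps such that, for small $t$, $E_t$ is isomorphic to $E_{\Pi_t}$ over a neighbourhood of $L$, smoothly in $t$. In particular, $E_t$ has a leaf diffeomorphic and close to $L$.
\end{cor}

\begin{proof}
The family is a Courant algebroid over $M\times\R$. It has the leaf $L\times\{0\}$, with the same ample Lie algebroid and with normal representation $V\oplus\R$. Apply Theorem~\ref{thm:main}. The Casimir $t$ becomes an invariant function on $V\oplus\R$, which we may take as the last coordinate. Now restrict to its level sets.
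\end{proof}

\begin{example}
Let $P=S^3\times S^3\to L=S^2\times S^2$ be the product of two Hopf bundles, and let $G=U(1)^2$ act on $V=\mathbb C$ with weight $(1,1)$. For $\gamma=(\gamma_1,\gamma_2)\in H^3(P)=\R^2$, the form $g_\gamma$ is a fixed nonzero multiple of $\operatorname{diag}(\gamma_1,\gamma_2)$. The stabilizer of $v\neq0$ is spanned by $(1,-1)$. So the admissible period maps are
\[
\Pi(v)=\big(\ell(|v|^2),-\ell(|v|^2)\big),\qquad \ell(0)\neq0 .
\]
The functions $\ell(x)=1\pm x^k$, $k\geqslant1$, give pairwise non-isomorphic pairs $(E_\Pi,\kappa_\Pi)$ with the same linear model. The function $\ell(x)=1+e^{-1/x}$ gives a germ that agrees with its linear model to infinite order along $L$ but is not linearizable.
\end{example}

\subsection{Critical points}

By the splitting theorem~\cite[Corollary~6.1]{BBLM}, every Courant algebroid is locally the product of a standard one with a Courant algebroid near a critical point. So the results below describe the local structure at arbitrary points.

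\begin{thm}[Levi theorem]\label{thm:levi}
Let $o$ be a critical point of $E$, and let $\g\subset E_o$ be a compact semisimple subalgebra. Near $o$ there is a linear map $\sigma\colon\g\to\Gamma(E)$ with
\[
\sigma(\xi)(o)=\xi,\qquad\sigma(\xi)\circ\sigma(\eta)=\sigma([\xi,\eta]),
\]
and there are coordinates in which all the vector fields $\rho\sigma(\xi)$ are linear.
\end{thm}

\begin{proof}
Let $P=G$ be the simply connected group of $\g$. It is compact and $H^2(G)=0$. The map $\kappa(\xi_P(1))=-\xi$ makes it a Levi bundle of $\{o\}$. Apply Theorem~\ref{thm:nf}. Over the slice $\{1\}\times D$, which $q$ maps diffeomorphically onto a neighbourhood of $o$, the Courant algebroid $(T^*P)^\perp/T^*P$ is both $E$ and $E_D$. The value of $\sigma$ at $o$ is given by~\eqref{eq:sigma0}.
\end{proof}

For the double $A\oplus A^*$ of a Lie algebroid, projection to $A$ recovers the lifting of a compact Levi factor proved in~\cite{MZ}.

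When the whole isotropy is compact semisimple, admissibility is very restrictive. The following lemma is proved in Appendix~\ref{app:B}. We identify $\R^4$ with the quaternions $\HH$, and $\mathfrak{so}(4)$ with $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$.

\begin{lem}\label{lem:reps}
Let $V$ be a representation of a compact semisimple Lie algebra $\g$. Suppose that each stabilizer $\g_v$ is coisotropic for some nondegenerate invariant symmetric form. Then $\g=\mathfrak{so}(4)^n\oplus\mathfrak k$ and $V=\HH^n\oplus\R^k$, where the $i$-th copy of $\mathfrak{so}(4)$ acts in the standard way on the $i$-th copy of $\HH$, and all other actions are trivial.
\end{lem}

\begin{thm}\label{thm:point}
Let $o$ be a critical point of $E$ whose isotropy $\g$ is compact semisimple. Near $o$, $E$ is isomorphic to $\g\times V$, with $\g$ and $V$ as in Lemma~\ref{lem:reps}. The anchor is the linear action, and the constant sections have the bracket of $\g$. At $(q_1,\dots,q_n,t)\in\HH^n\oplus\R^k$ the pairing is
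\[
\sum_{i=1}^n\ell_i\,(K_i^+-K_i^-)+\sum_j\ell_j'\,K_j .
\]
Here $K_i^\pm$ and $K_j$ are the Killing forms of the simple ideals of the $i$-th copy of $\mathfrak{so}(4)$ and of $\mathfrak k$. The \emph{levels} $\ell_i,\ell_j'$ are nowhere vanishing smooth functions of $|q_1|^2,\dots,|q_n|^2$ and $t$.

All such levels occur. Up to equivariant changes of coordinates on $V$, they classify the germs under isomorphisms inducing the identity of $\g$. The germ is linearizable if and only if all levels are constant.
\end{thm}

\begin{proof}
Take $P=G$ simply connected, with a bi-invariant metric. The harmonic $3$-forms are the combinations of the Cartan forms of the simple ideals, and transgression sends each of these to a nonzero multiple of the corresponding Killing form. So a period map is the same as an invariant family $g_v$ of invariant forms on $\g$. As in the proof of Theorem~\ref{thm:levi}, $E_\Pi\cong E_V$.

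The form $g_0$ is the pairing of $E_o$, so $g_v$ is nondegenerate. Since $\g_{\varepsilon v}=\g_v$, Lemma~\ref{lem:reps} applies. The stabilizer in $\mathfrak{so}(4)$ of a nonzero quaternion is a diagonal $\mathfrak{su}(2)$. It is coisotropic exactly when the two simple ideals have opposite levels. Invariant functions on $V$ have the stated form by~\cite{Sc}. The remaining assertions follow from Theorem~\ref{thm:main}.
\end{proof}

\begin{cor}
Suppose that the isotropy of $E$ at a point is compact semisimple and does not contain two ideals $\mathfrak{su}(2)$ with opposite levels. Then $E$ is regular near that point.
\end{cor}

\subsection{The standard cohomology at a critical point}

Let $E=\g\times V$ be as in Theorem~\ref{thm:point}, and let $\g_1,\dots,\g_N$ be the simple ideals of $\g$. Write $g_v=\lambda_i^{-2}g_0$ on $\g_i$, with positive invariant functions $\lambda_i$. The sections $\lambda_i\xi$, for $\xi\in\g_i$, trivialize $E$ with constant pairing.

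In this trivialization the standard complex of the germ of $E$ (see~\cite{Ro} or~\cite[Section~2]{CCX}) is the graded Poisson algebra
\[
\mathcal C=\wedge\g^*\otimes R,\qquad d_E=\{\Theta,-\},\qquad\Theta=\sum_i\lambda_i\Theta_i .
\]
Here $R$ consists of the germs at $0\in V$ of fibrewise polynomial functions on $T^*V$, with vector fields placed in degree $2$. The element $\Theta_i$ is the part of the Hamiltonian of the linear model that belongs to $\g_i$. It is the sum of the anchor term in $\g_i^*\otimes R^2$ and a nonzero multiple $C_i$ of the Cartan form of $\g_i$.

The $\Theta_i$ Poisson commute with $R^G$, and with each other for distinct indices. The element $\{\Theta_i,\Theta_i\}\in R^G$ is a nonzero multiple of $\sum_a(\xi_a)_V^2$, where $\xi_a$ is an orthonormal basis of $\g_i$. Hence
\[
\mathcal M=R^G\otimes\wedge(\Theta_1,\dots,\Theta_N)
\]
is a dg subalgebra of $\mathcal C$, with
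\[
d_Ef=\sum_i\Theta_i\{\lambda_i,f\}\quad(f\in R^G),\qquad d_E\Theta_i=\lambda_i\{\Theta_i,\Theta_i\}.
\]

\begin{thm}\label{thm:coh}
The inclusion $\mathcal M\subset\mathcal C$ is a quasi-isomorphism.
\end{thm}

\begin{proof}
Put $R_0=0$ and $R_{n+1}=\{f\in R:\{\lambda_i,f\}\in R_n\text{ for all }i\}$. This filtration is $G$-invariant, and it is finite and exhaustive in each degree. It is preserved by multiplication by functions and by the vector fields $\xi_V$, because these commute with the $\lambda_i$. So it induces filtrations of the complexes $\mathcal C$ and $\mathcal M$. On the graded pieces the differential is $\sum_i\lambda_i\{\Theta_i,-\}$.

Filter these pieces once more, by the degree of the coefficient in $R$. On $\mathcal M$ the leading differential is zero. On $\mathcal C$, after rescaling $\g_i^*$ by $\lambda_i$, it is the Chevalley--Eilenberg differential of $\g$ with coefficients in $R_{n+1}/R_n$.

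Since $G$ is compact and connected, averaging gives $H(\g;R_n)=\wedge(C_1,\dots,C_N)\otimes R_n^G$. By the five lemma the same formula holds for $R_{n+1}/R_n$. The leading term of $\Theta_i$ is $C_i$, so the inclusion induces an isomorphism on these cohomology groups. Both filtrations are finite in each total degree, and the theorem follows.
\end{proof}

\begin{cor}
Let $E=\mathfrak{so}(4)\times\HH$ have level $\ell(x)$, where $x=|q|^2$. Let $\mathcal O$ be the ring of germs at $0$ of smooth functions of $x\geqslant0$. The standard cohomology of the germ of $E$ is given by $H^0_{\mathrm{st}}=\mathcal O$, $H^1_{\mathrm{st}}=0$ and, for $k\geqslant0$,
\[
H^{2k+2}_{\mathrm{st}}\cong\{f\in\mathcal O:\ell'f=0\},\qquad
H^{4k+3}_{\mathrm{st}}\cong\mathcal O/(x\ell'),\qquad
H^{4k+5}_{\mathrm{st}}\cong\mathcal O/(\ell'),
\]
where $\ell'=d\ell/dx$.
\end{cor}

\begin{proof}
Let $p$ be the momentum variable, and put $y=q\cdot p$ and $z=|p|^2$, of degrees $2$ and $4$. By classical invariant theory and its smooth version~\cite{Sc,Po}, $R^G=\mathcal O[y,z]$. The two functions $\lambda_i$ coincide, so we may take $\Theta$ and $\Theta_1$ as the odd generators of $\mathcal M$.

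Up to a unit, $d_E\Theta_1=xz-y^2$, which is not a zero divisor. Hence $\mathcal M$ is quasi-isomorphic to
\[
\mathcal O[y,z]/(xz-y^2)\otimes\wedge(\Theta).
\]
Up to a unit, the differential is $\Theta\,\ell'\,(x\partial_y+2y\partial_z)$. The quotient ring is free over $\mathcal O$ with basis $z^k$, $yz^k$. The derivation $x\partial_y+2y\partial_z$ sends $yz^k$ to $(2k+1)xz^k$ and $z^{k+1}$ to $2(k+1)yz^k$. Since $x$ is not a zero divisor in $\mathcal O$, the result follows.
\end{proof}

The group $H^3_{\mathrm{st}}=\mathcal O/(x\ell')$ is the space of variations of $\ell$ modulo infinitesimal changes of the coordinate $x$. This agrees with the nonlinear classification in Theorem~\ref{thm:point}.

\appendix

\section{Proof of Lemma~\ref{lem:exist}}\label{app:A}

The centres and the semisimple parts of the isotropy form bundles of ideals in $A_L$, and $A_L=(A_L/\mathfrak s)\times_{TL}(A_L/\mathfrak z)$. Let $\widetilde L$ be the universal cover, which is compact, and put $\mathfrak t=H_2(\widetilde L;\R)$. The abelian extension $A_L/\mathfrak s$ is classified by an element
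\[
\mu\in H^2(L;\mathfrak z)=\operatorname{Hom}_{\pi_1(L)}(\mathfrak t,\mathfrak z),
\]
where $\mathfrak z$ is regarded as a flat bundle. By the Hurewicz theorem and our hypothesis, $\mu$ is surjective.

Let $A_{\mathfrak t}$ be the abelian extension of $TL$ by the flat bundle $\mathfrak t$ whose class is the identity of $\mathfrak t$. Then $\mu$ extends to a surjective morphism $A_{\mathfrak t}\to A_L/\mathfrak s$. We obtain a surjective morphism
\[
B=A_{\mathfrak t}\times_{TL}(A_L/\mathfrak z)\longrightarrow A_L .
\]

Let $S$ be the compact simply connected group of $\mathfrak s$. We use the following results of~\cite{CF03}. The transitive Lie algebroid $B$ has a monodromy homomorphism $\partial\colon\pi_2(L)\to\mathfrak t\times Z(S)$, and $B$ is integrable if the image of $\partial$ is discrete. In that case $B=TP/G$ for a simply connected principal bundle $P$, and there is an exact sequence
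\[
0\to\pi_2(P)\to\pi_2(L)\xrightarrow{\ \partial\ }\mathfrak t\times S\to G\to\pi_1(L)\to1 .
\]

The first component of $\partial$ is obtained by integrating the curvature of $A_{\mathfrak t}$. Up to sign, it is the natural map $\pi_2(L)=H_2(\widetilde L;\mathbb Z)\to\mathfrak t$, which has finite kernel and whose image is a lattice. Since $Z(S)$ is finite, $\partial$ has finite kernel and discrete cocompact image.

Hence $B$ is integrable, $G$ and $P$ are compact, and $\pi_2(P)$ is finite. By the Hurewicz theorem, $H^2(P)=0$. \qed

\section{Proof of Lemma~\ref{lem:reps}}\label{app:B}

We first describe the stabilizers. Fix $v$ and an invariant form for which $\g_v$ is coisotropic. Write $\g=\g_+\oplus\g_-$ as the sum of the ideals on which the form is positive and negative definite.

The space $\mathfrak i=\g_v^\perp$ is an isotropic ideal of $\g_v$. It meets $\g_\pm$ trivially, so it is the graph of an isomorphism between subalgebras $\mathfrak i_\pm\subset\g_\pm$. Let $\mathfrak n_\pm$ be the orthogonal complement of $\mathfrak i_\pm$ in $\g_\pm$. Counting dimensions gives $\g_v=\mathfrak i\oplus\mathfrak n_+\oplus\mathfrak n_-$. Moreover,
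\[
[\mathfrak n_\pm,\mathfrak i_\pm]=[\mathfrak n_\pm,\mathfrak i]\subset\mathfrak i\cap\g_\pm=0,
\]
so $\mathfrak i_\pm$ and $\mathfrak n_\pm$ are ideals of $\g$.

Consequently, for each simple ideal $\fa$ of $\g$, there are two possibilities. Either $\fa\subset\g_v$, or $\fa\cap\g_v=0$ and $\g_v$ contains the graph of an isomorphism from $\fa$ to exactly one other simple ideal $\fa'$.

Now let $\fa$ be a simple ideal that acts nontrivially, and put $V_\fa=\fa\cdot V$. This is a $\g$-submodule without nonzero $\fa$-invariant vectors. So every nonzero element of $\fa$ acts invertibly on it. A weight has a nonzero kernel on any Cartan subalgebra of dimension at least two, hence $\fa\cong\mathfrak{su}(2)$.

The set of isomorphisms between two compact simple Lie algebras is compact. So the vectors with a given partner $\fa'$ form a closed subset of the connected set $V_\fa\setminus\{0\}$, and the partner is the same for all of them.

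Fix the graph $\delta\subset\fa\oplus\fa'$ of an isomorphism. Let $U\subset V_\fa$ be its fixed subspace, of dimension $d$. All such graphs are conjugate under the group $SU(2)$ of $\fa$. Hence $V_\fa=SU(2)\cdot U$, so $d\geqslant1$ and $\dim V_\fa\leqslant3+d$.

On the other hand, the action map $\fa\otimes U\to V_\fa$ is $\delta$-equivariant. The adjoint representation is absolutely irreducible, so the kernel has the form $\fa\otimes U'$. The space $U'$ is annihilated by $\fa$, hence is zero. The image meets $U$ trivially, so $\dim V_\fa\geqslant4d$.

It follows that $d=1$ and $\dim V_\fa=4$. The algebra $\fa\oplus\fa'$ acts faithfully and orthogonally on $V_\fa$, so it acts as $\mathfrak{so}(4)$. The same argument for $\fa'$ shows that $V_{\fa'}=V_\fa$. The commutant of $\mathfrak{so}(4)$ in $\operatorname{End}\R^4$ consists of scalars, so the other simple ideals act trivially on $V_\fa$. Since $V=V^\g\oplus\sum_\fa V_\fa$, the lemma follows. \qed

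\end{document}
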